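\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Knapsack-based Portfolio Optimization in Sublinear Quantum Time and Below the Convolution Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choosing assets under an additive risk budget is a 0--1 knapsack problem. Huot, Kea, Kim and Han treated it with a variational quantum algorithm and observed approximation ratios of at least $0.95$ on up to eight equally weighted stocks. We give a quantum algorithm that provably reaches ratio $1-\eps$ on every instance with $n$ assets, without exceeding the budget, in time $\Ot(\sqrt{n/\eps}+(1/\eps)^{3/2-1/790})$. The strongest bound suggested by earlier work, which combines a recent classical reduction with quantum $(\min,+)$-convolution, is about $n+(1/\eps)^{3/2}$. We improve both terms. The algorithm makes $\Ot(\min\{n,\sqrt{n/\eps}\})$ queries to the asset data, and we prove a matching lower bound. Its running time is therefore optimal up to logarithmic factors when $n\ge\eps^{-2}$, while every classical algorithm needs $\Omega(n)$ queries.
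\end{abstract}

\section*{Keywords}
portfolio optimization, knapsack problem, quantum approximation scheme, quantum query complexity

\section{Introduction}
Many investment decisions are indivisible: a position is either taken or left. When each position has an expected return and consumes part of a fixed risk budget, the best portfolio solves a knapsack problem. This problem is NP-hard and has become a common target for quantum optimization.

Huot et al.~\cite{huot} applied the quantum approximate optimization algorithm with a quantum walk mixer (QWM-QAOA) to this model. Their noise-free simulations gave ratios between $0.95$ and $1$ for two to eight stocks of unit weight. Those experiments give no guarantee for more assets or for unequal weights. They also leave open whether a quantum method can outperform classical approximation schemes, which reach any ratio $1-\eps$ in polynomial time.

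In this paper we obtain both a guarantee and a speedup, using a fault-tolerant algorithm in place of the variational circuit. The contributions are the following.
\begin{itemize}
\item We compress any instance to $\Ot(1/\eps)$ assets and one short table with $\Ot(\sqrt{n/\eps})$ quantum queries, and we prove that this query count is optimal.
\item We solve the compressed instance in time $\Ot((1/\eps)^{3/2-1/790})$. This is less than the best known quantum time for a single $(\min,+)$-convolution of length $1/\eps$.
\item We obtain an unconditional quadratic quantum advantage in the query model for every fixed $\eps\le1/8$, which includes the ratio $0.95$.
\end{itemize}

Section~\ref{sec:background} fixes the model and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:method} develops the algorithm, and Section~\ref{sec:evaluation} proves its overall guarantee and the lower bound. Section~\ref{sec:discussion} discusses limitations, and Section~\ref{sec:conclusion} concludes.

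\section{Background}\label{sec:background}
This section describes the optimization problem and the quantum tools that we use.

\subsection{Portfolio Optimization as a Knapsack Problem}
Asset $i\in\{1,\dots,n\}$ has a value $v_i\in\{0,\dots,U\}$, its expected return, and a weight $w_i\in\{1,\dots,U\}$, its risk. An asset with negative return is never useful and may be given value $0$. Write $v(A)$ and $w(A)$ for the totals over a set $A$. For an integer budget $0\le C\le nU$,
\begin{equation}
\OPT=\max\{v(A):w(A)\le C\}.
\end{equation}
Put $\ell=\log_2(2nU/\eps)$. The notation $\Ot$ hides powers of $\ell$. \emph{With high probability} (w.h.p.) means with failure probability at most $2^{-c\ell}$, for any constant $c$ we choose. This allows a union bound over all subroutine calls.

\subsection{Quantum Subroutines}
The input is an oracle $|i\rangle|0\rangle\mapsto|i\rangle|v_i,w_i\rangle$. Time counts oracle queries, elementary gates, and accesses to a memory that is written classically and read in superposition (QRAM). We use three standard primitives on $M$ candidates, each amplified to succeed w.h.p.
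\begin{itemize}
\item[(P1)] A candidate of minimum key can be found with $\Ot(\sqrt M)$ evaluations~\cite{dh}.
\item[(P2)] For $r\ge1$, one can draw $r$ marked candidates uniformly without replacement, or list them all if there are fewer, with $\Ot(\sqrt{Mr})$ tests~\cite{bbht}. Listing needs no writable quantum random-access memory~\cite{agn}.
\item[(P3)] If $f_1,\dots,f_M\in[0,B]$ have sum $F$, then for any $q\ge1$, $\Ot(q)$ evaluations estimate $F$ with error $O(\sqrt{FMB}/q+MB/q^2)$~\cite{bhmt}.
\end{itemize}
A subroutine that computes a fixed function w.h.p.\ may be called inside these primitives, by computing, copying and uncomputing its output.

\section{Related Work}\label{sec:related}
The mixer in~\cite{huot} is due to Marsh and Wang~\cite{marsh}. Other quantum approaches to knapsack use variational circuits with greedy warm starts~\cite{vandam,mohseni} or amplify a superposition of feasible solutions~\cite{wilkening,demmler}. They do not establish a worst-case ratio $1-\eps$ in polynomial time.

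Classically, Chen, Lian, Mao and Zhang~\cite{clmz} and, independently, Mao~\cite{mao} achieved time $\Ot(n+\eps^{-2})$. Alman and Vassilevska Williams~\cite{av} then showed that $(\min,+)$-convolution has an exponent $\rho<2$. The first version of~\cite{transfer} derived the knapsack exponent $1+\rho/2$ and quotes $\rho<1.961$. Its revision states that improvements of $\rho$ transfer in full. Applying (P1) to each output entry gives the quantum exponent $\rho=3/2$. We therefore take $n+\eps^{-3/2}$ as the bound to beat and claim no credit for the exponent $3/2$. Our proofs do not use~\cite{transfer}. Sublinear classical estimates of $\OPT$ are known when items can be sampled in proportion to their values~\cite{iky}, which our oracle does not provide.

Several ingredients adapt earlier ideas. The exchange argument in Lemma~\ref{lem:kernel} is in the style of the proximity bounds of Bringmann~\cite{bri24} and Jin~\cite{jin}. Lemma~\ref{lem:scan} uses Clarkson's sampling argument~\cite{clarkson} and extends the search for minima of different types in~\cite{dhhm}. Mao~\cite{mao} used convexity to stop rounding errors from accumulating. Lemma~\ref{lem:hull} is a sandwich approximation~\cite{rote}, and Lemma~\ref{lem:round} is a case of the Shapley--Folkman lemma. The two-level hashing is Bringmann's~\cite{bri17}. Lemma~\ref{lem:select} combines unique optimal subsolutions, as in~\cite{dmz}, with pruning by sampled roots, as in Thorup and Zwick~\cite{tz}. For the related problem of finding a directed path of length $k$, quantum walks beat the query exponent $3/2$ by an amount that decays exponentially in $k$~\cite{cgp}. The saving in Lemma~\ref{lem:select} does not decay with the number of tables, and our application depends on this.

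\section{Knapsack-based Portfolio Optimization}\label{sec:method}
This section presents the architecture and then its three stages: compression, merging and selection.

\subsection{Overall Architecture}
Let $W=\Theta(\ell^2/\eps)$ be a power of two with a sufficiently large implied constant, and let $T=\Theta(W^{3/395})$ be a power of two. If $n<W$, we read the whole input and pad it with assets of value $0$. So assume $n\ge W$.

We try every power of two $V\le2nU$ and put $\delta=V/W$. The guess is \emph{correct} if $\OPT\le V<2\,\OPT$. An asset is \emph{small} if $0<v_i<\delta$. For $t=1,2,4,\dots,W$, it is in \emph{class $t$} if $V/t\le v_i<2V/t$. Other assets are ignored.

A \emph{table} is a list of points $z=(v(z),w(z))$. Each point refers to a set of assets with value at least $v(z)$ and weight at most $w(z)$. Tables are added only when they use disjoint assets. A point \emph{dominates} another if it has no less value and no more weight.

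Fix a power of two $E=O(\ell)$ with $2^E>nU$. For a power of two $m$, define the slope grid
\begin{equation}
\Lambda_m=\{2^e(1+j/m):-E\le e<E,\ 0\le j\le m\},
\end{equation}
where $e$ and $j$ are integers. It has $2Em+1$ elements, and consecutive elements have ratio at most $1+1/m$.

\begin{algorithm}[ht]
\caption{One trial for the guess $V$}\label{alg:main}
\begin{algorithmic}[1]
\State Reduce each class to a kernel of $\Ot(W)$ assets (Lemmas~\ref{lem:kernel} and~\ref{lem:scan}).
\State Summarize the small assets in one table (Lemma~\ref{lem:small}).
\State Hash the kernels into tables and merge until $\Ot(T^2)$ remain (Lemma~\ref{lem:tables}).
\State Round the values in all tables down to multiples of $\delta/T$.
\State Select the best feasible combination of one point per table (Lemma~\ref{lem:select}).
\end{algorithmic}
\end{algorithm}

Merging is cheap while there are many tables, and selection is cheap once there are few. The parameter $T$ balances the two.

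\subsection{Compressing the Asset Universe}

\subsubsection{A Kernel for Each Class}
Give an asset of class $t$ the \emph{type} $a_i=\lfloor v_itW/V\rfloor\in[W,2W)$. Order the class by decreasing $a_i/w_i$, breaking ties by index. A \emph{scan} with quotas $q(a)$ and cap $r$ goes through the assets in this order. It accepts an asset of type $a$ unless it has already accepted $q(a)$ of that type or $r$ in total.

For $h=1,2,4,\dots,W$, let $B_h$ be the output of the scan with all quotas $h$ and cap $3W$. Call a type \emph{$h$-full} if $B_h$ contains $h$ assets of that type. The \emph{kernel} consists of the first
\[
q(a)=\max\bigl(\{3\}\cup\{8h:a\text{ is $h$-full}\}\bigr)
\]
assets of each type $a$. At most $3W/h$ types are $h$-full, so $\sum_aq(a)=O(W\log W)$.

\begin{lemma}\label{lem:kernel}
For every subset $A$ of class $t$ with $v(A)\le V$, the kernel has a subset $A'$ with $|A'|\le t$, $w(A')\le w(A)$ and $v(A')\ge(1-1/W)v(A)$.
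\end{lemma}
\begin{proof}
Consider the subsets of the class with the same sum of types as $A$ and weight at most $w(A)$. Let $A'$ be the one whose indicator vector is lexicographically greatest in the scan order. Its type sum is at most $tW$, so $|A'|\le t\le W$. The value bound follows from $(1-1/W)v_i\le a_iV/(tW)\le v_i$. Within each type, $A'$ uses an initial segment, since earlier assets are no heavier.

Suppose $A'$ has $\mu\ge4$ assets of type $a$, and choose $h$ with $4h\le\mu<8h$. It suffices to show that $a$ is $h$-full. If it is not, the scan reached its cap before the $h$-th asset of type $a$. Then $B_h\setminus A'$ has at least $2W>a$ assets. They all precede that $h$-th asset, and none has type $a$. Split them into $h$ sets, each with distinct types. Distinct types in $[W,2W)$ are distinct modulo $a$. Let $R_j\subseteq\mathbb Z_a$ consist of $0$ and the residues of the $j$-th set.

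Scherk's theorem~\cite{scherk} states that finite subsets $R,R'\ni0$ of an abelian group satisfy $|R+R'|\ge|R|+|R'|-1$ if $0+0$ is the only representation of $0$. If $0$ had only the trivial representation in $R_1+\dots+R_h$, induction would give this sumset more than $a$ elements. Hence some nonempty $Z\subseteq B_h\setminus A'$ with $|Z|\le h$ has type sum $ka$ for an integer $k$. Every type is below $2a$, so $k<2h$.

Replace the last $k$ assets of type $a$ in $A'$ by $Z$. Since $\mu-k>h$, every asset of $Z$ precedes every removed asset. The type sum is unchanged, so the weight does not increase. The indicator vector becomes lexicographically greater, a contradiction.
\end{proof}

\begin{lemma}\label{lem:scan}
The output of a scan with cap $r$ can be found w.h.p.\ in time $\Ot(\sqrt{nr}+r)$. Hence all kernels can be found in time $\Ot(\sqrt{nW})$.
\end{lemma}
\begin{proof}
Suppose an asset of type $a$ has $n_b$ predecessors of each type $b$. It is rejected exactly when $n_a\ge q(a)$ or $\sum_b\min\{n_b,q(b)\}\ge r$. So rejection persists when more assets are added.

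Maintain a set $S$, initially empty. Call an asset $i\notin S$ of the class a \emph{violator} if the scan of $S\cup\{i\}$ accepts it. After sorting $S$, this test takes time $\Ot(1)$. In each round, use (P2) to add $4r$ random violators to $S$, or all of them if there are fewer.

Imagine drawing one more violator. At most $r$ of the $4r+1$ drawn assets are accepted when they are scanned together with the old $S$. By symmetry, the extra one is still a violator with probability below $1/4$. No new violators appear, so none is left after $O(\ell)$ rounds w.h.p. The full scan then rejects everything outside $S$, and so it has the same output as the scan of $S$.
\end{proof}

\subsubsection{A Table for the Small Assets}
\begin{lemma}\label{lem:small}
In time $\Ot(\sqrt{nW})$ one can build, w.h.p., a table of at most $W+1$ points with the following property. For every set $A$ of small assets with $v(A)\le V$ and $w(A)\le C$, some point has weight at most $w(A)$ and value at least $v(A)-O(\ell\delta)$. For any one point, a threshold describing its asset set can be found in the same time.
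\end{lemma}
\begin{proof}
\emph{Prefixes.} Order the small assets by decreasing key $(\lfloor U^2v_i/w_i\rfloor,i)$. This sorts them by $v_i/w_i$, and a prefix is described by an $O(\ell)$-bit threshold. By (P3) with $q=O(\sqrt{nW})$, the value $F$ of a prefix can be estimated within $\delta\max\{1,\sqrt{F/(4V)}\}$.

Given $0\le y\le4V$, let a prefix pass if its estimate is at most $y-\delta$, and let the threshold above all keys pass automatically. Passing implies $F\le y$, and failing implies $F>y-2\delta$. If the full list passes, return it. Otherwise, binary search finds adjacent thresholds of which one passes and one fails, and we return the passing prefix. The two differ by at most one asset. Thus the result $\Pi(y)$ has value at most $y$, and it either contains all small assets or has value above $y-3\delta$.

Let $S=\Pi(4V)$, and let $\phi(c)$ be the fractional knapsack optimum on $S$ with budget $c$. Either $S$ contains all small assets or $v(S)\ge V$, so $\phi(w(A))\ge v(A)$. Moreover, if $y\le\phi(c)$, then $\Pi(y)$ has weight at most $c$ and value at least $y-3\delta$. Linear programming duality gives
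\begin{equation}
\phi(c)=\min_{\lambda\ge0}\{\lambda c+\psi(\lambda)\},\qquad
\psi(\lambda)=\sum_{i\in S}\max\{0,v_i-\lambda w_i\}.
\end{equation}
Some minimizer is $0$ or a ratio $v_i/w_i$. Rounding it up to $\Lambda_W\cup\{0\}$ raises the objective by at most $\phi(c)/W\le4\delta$.

\emph{Estimating $\psi$.} Estimate $\psi(0)$ and each $\psi(2^e)$ within $\delta$ by (P3). Then bisect each interval $[2^e,2^{e+1}]$ to depth $\log_2W$. For an interval $[\lambda,\lambda']$ at depth $j$, estimate
\[
\tfrac12\bigl(\psi(\lambda)+\psi(\lambda')\bigr)-\psi\bigl(\tfrac12(\lambda+\lambda')\bigr).
\]
Asset $i$ contributes only if $\lambda<v_i/w_i<\lambda'$. Its contribution then lies between $0$ and $(\lambda'-\lambda)w_i\le2^{-j}v_i$. So (P3) applies with $B=2^{-j}\delta$ and $F\le2^{2-j}V$, and $q=O(2^{-j}\sqrt{nW})$ gives error at most $\delta$. Here we use $2^j\le W\le n$. The $2^j$ intervals at depth $j$ together cost $\Ot(\sqrt{nW})$.

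The error at a midpoint exceeds the larger endpoint error by at most $\delta$. We therefore know $\psi$ on the whole grid within $O(\ell\delta)$. The lower envelope of the estimated lines, shifted down by $O(\ell\delta)$, is a nondecreasing function $\hat\phi$ with $\phi-O(\ell\delta)\le\hat\phi\le\phi$.

\emph{The table.} Include $(0,0)$. For $j=1,\dots,W$, include $(j\delta,c_j)$, where $c_j$ is the least integer in $[0,C]$ with $\hat\phi(c_j)\ge(j+3)\delta$, if there is one. This point refers to $\Pi((j+3)\delta)$. The claim follows from $\hat\phi(w(A))\ge v(A)-O(\ell\delta)$.
\end{proof}

\subsection{Merging Many Tables}
In this subsection, table points are the exact integer totals of their asset sets.

\subsubsection{Support Oracle}
Let $X,Y$ be tables with values in $[0,R]$, and let $\Delta\le R$. Put $X^j=\{x\in X:\lfloor v(x)/\Delta\rfloor=j\}$, and define $Y^j$ likewise. The sets $\bigcup_j(X^j+Y^{k-j})$ are the \emph{$\Delta$-bands} of $X+Y$. There are $O(R/\Delta)$ of them, they cover $X+Y$, and values within one band differ by less than $2\Delta$.

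For a nonempty band, let $z(\lambda)$ be the lightest maximizer of $v-\lambda w$. Once the convex hulls of all $X^j$ and $Y^j$ are stored, $z(\lambda)$ can be found in time $\Ot(\sqrt{R/\Delta})$: apply (P1) over $j$, with binary search on the two hulls. We call this a \emph{support query}.

By integrality, $z(2^{-E})$ has maximum value in the band and $z(2^E)$ has minimum weight. If $z,z'$ are any maximizers for slopes $0<\lambda<\lambda'$, then comparing objectives gives
\begin{equation}\label{eq:slope}
0\le\lambda\,w(z-z')\le v(z-z')\le\lambda'\,w(z-z').
\end{equation}
A segment $QP$ is \emph{increasing} if $P\ge Q$ in both coordinates. We allow $P=Q$.

\begin{lemma}\label{lem:hull}
For a power of two $m$, $\Ot(\sqrt m)$ support queries find a subset of a $\Delta$-band, its \emph{$m$-sketch}, with the following property. For every $z$ in the band, some point on an increasing segment between sketch points dominates $z-(2\Delta/m,0)$.
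\end{lemma}
\begin{proof}
Write $\Lambda_m=\{\lambda_0<\dots<\lambda_J\}$ and $z_j=z(\lambda_j)$. Starting from $[0,J]$, bisect an index interval $[j,k]$ whenever $(k-j)\,v(z_j-z_k)>2\Delta$. Keep all queried points. Intervals of length $1$ are never split. The value differences of disjoint intervals sum to at most $2\Delta$, so at most $\min\{s,J/s\}$ intervals of length $s$ are split. The total is $O(\sqrt J)$.

If $w(z)\ge w(z_0)$, then $z_0$ dominates $z$. Otherwise $w(z_k)\le w(z)<w(z_j)$ for some unsplit interval $[j,k]$. We have $v(z)\le v(z_j)-\lambda_jw(z_j-z)$, and the segment $z_kz_j$ has slope in $[\lambda_j,\lambda_k]$. Hence $z$ lies above it by at most
\[
(1-\lambda_j/\lambda_k)\,v(z_j-z_k)\le\frac{k-j}{m}\,v(z_j-z_k)\le\frac{2\Delta}{m}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:round}
Let points $\bar z_u$ lie on increasing segments $Q_uP_u$. There are endpoints $z_u\in\{Q_u,P_u\}$, an index $u_0$ with $z_{u_0}=Q_{u_0}$, and $\theta\in[0,1]$ such that $\sum_uz_u+\theta(P_{u_0}-Q_{u_0})$ dominates $\sum_u\bar z_u$.
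\end{lemma}
\begin{proof}
Maximize the total value over the positions on the segments, subject to weight at most $\sum_uw(\bar z_u)$. This linear program has one constraint besides the box constraints. An optimal vertex therefore has at most one fractional coordinate.
\end{proof}

\subsubsection{One Level of Merges}
Sketching every $\delta$-band of $N$ pairs with $m\approx N$ would cost $\Ot(W^{3/2})$ in the setting below. We save a power of $N$ through a dichotomy. Either a few slopes already suffice, or a small random set of pairs can absorb the rounding error of much wider bands.

\begin{lemma}\label{lem:merge}
Let $(X_u,Y_u)$, $1\le u\le N$, be pairs of tables of total size $\sigma$ with values in $[0,R]$, where $R\ge\delta$ and $NR=\Ot(V)$. In time $\Ot(\sigma+W^{3/2}N^{-1/6})$ one can compute tables $Z_u\subseteq X_u+Y_u$ of total size at most $\sigma+\Ot(W^{3/2}N^{-1/6})$ with the following property. For any fixed index set $I$ and points $x_u\in X_u+Y_u$, $u\in I$, w.h.p.\ there are $z_u\in Z_u$ such that $\sum_Iz_u$ dominates $\sum_Ix_u-(14\delta,0)$.
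\end{lemma}
\begin{proof}
\emph{Construction.} Let $g$ be the least power of two with $g^6\ge N$. Declare each index \emph{reserved} independently with probability $p=\min\{1,c\ell/g\}$, for a large constant $c$. Put into $Z_u$:
\begin{enumerate}
\item[(a)] the points $z(\lambda)$, $\lambda\in\Lambda_{g^2}$, of every $\delta$-band;
\item[(b)] if $u$ is reserved, the $g^6$-sketch of every $\delta$-band;
\item[(c)] if $g\delta\le R$, the $g^7$-sketch of every $g\delta$-band, and otherwise the vertices of the convex hull of $X_u+Y_u$.
\end{enumerate}
Up to logarithmic factors, the support queries in (a), (b) and (c) cost $N(R/\delta)^{3/2}$ times $g^2$, $g^3/g$ and $g^{7/2}/g^{3/2}$ respectively. Each product is $\Ot(W^{3/2}N^{-1/6})$. The hull in (c) has at most $|X_u|+|Y_u|$ vertices, and all hull computations take time $\Ot(\sigma)$.

\emph{A common slope.} From now on all indices lie in $I$. Fix a $\delta$-band containing each $x_u$. Lower $\lambda$ from $2^E$ to $2^{-E}$ and maintain a maximizer $y_u$ in each band, changing one at a time at breakpoints. Stop just before the total weight would exceed $\sum w(x_u)$. The next tuple would be optimal for the current slope and heavier than $(x_u)$, so its value would be at least $\sum v(x_u)$. If we never stop, every $y_u$ has maximum value. In both cases $\sum y_u$ dominates $\sum x_u-(2\delta,0)$, and all $y_u$ are maximizers for one slope $\lambda^*\in(2^{-E},2^E)$.

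Take the nearest $\lambda<\lambda^*<\lambda'$ in $\Lambda_{g^2}$. Then $1-\lambda/\lambda'\le2/g^2$ and $\lambda'/\lambda-1\le3/g^2$. Let $P_u=z(\lambda)$ and $Q_u=z(\lambda')$ in the band of $x_u$. By~\eqref{eq:slope}, $Q_u\le y_u\le P_u$, and all nonzero differences among these three points have slopes in $[\lambda,\lambda']$. Put
\[
F^+=\sum v(P_u-y_u),\qquad F^-=\sum v(y_u-Q_u).
\]

\emph{Case 1: $\min\{F^+,F^-\}\le g^2\delta$.} Take the point of weight $\sum w(y_u)$ on the segment from $\sum Q_u$ to $\sum P_u$. Its value is at least $\sum v(Q_u)+(\lambda/\lambda')F^-$, and also at least $\sum v(P_u)-(\lambda'/\lambda)F^+$. It is therefore at least $\sum v(y_u)-3\delta$. Apply Lemma~\ref{lem:round} and drop the fractional term, which loses at most $2\delta$. The resulting endpoints belong to (a), and the total loss is at most $7\delta$.

\emph{Case 2: $F^+,F^->g^2\delta$.} If every index in $I$ is reserved, go to the last paragraph of the proof. Otherwise $p=c\ell/g$. The terms of $F^\pm$ lie in $[0,2\delta]$ and do not depend on the reservations. By a Chernoff bound, w.h.p.\ the reserved indices contribute at least $2g\delta$ to each sum.

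For unreserved $u$, replace $y_u$ by a point on an increasing segment between points of (c). By Lemma~\ref{lem:hull}, this loses at most $N\cdot2g\delta/g^7\le2\delta$ in total and adds no weight. With the exact hull it loses nothing. Lemma~\ref{lem:round} leaves a single fractional term $\theta e$, where $v(e)\le2g\delta$. We remove it in one of two ways.
\begin{itemize}
\item Suppose $v(e)\le\lambda'w(e)$. Round $\theta$ down to $0$. This loses value $f=\theta v(e)$ and frees weight at least $f/\lambda'$. Move reserved points from $y_u$ to $P_u$, one at a time, while the added weight stays at most $f/\lambda'$. If all of them move, we gain at least $2g\delta\ge f$. Otherwise we gain at least $(\lambda/\lambda')f-2\delta$. The net loss is at most $(2/g^2)\,2g\delta+2\delta\le6\delta$.
\item Suppose $v(e)>\lambda'w(e)$. Round $\theta$ up to $1$. This gains value $f=(1-\theta)v(e)$ and adds weight at most $f/\lambda'$. Move reserved points from $y_u$ to $Q_u$ until weight at least $f/\lambda'$ has been shed. This is possible because they can shed at least $2g\delta/\lambda'$ in total. The moves lose value at most $f+2\delta$.
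\end{itemize}

Finally, replace the current reserved points by points of (b), using Lemmas~\ref{lem:hull} and~\ref{lem:round} and dropping the fractional term. This loses at most $4\delta$. The total loss is at most $(2+2+6+4)\delta$.
\end{proof}

\subsubsection{From Kernels to Few Tables}
\begin{lemma}\label{lem:tables}
In time $\Ot(W^{3/2}T^{-1/6})$ the kernels can be turned into $\Ot(T^2)$ tables on disjoint assets with the following property. Fix a set $A$ of kernel assets with at most $t$ from each class $t$. With probability at least $1/3$, some choice of one point per table has weight at most $w(A)$, value at least $v(A)-O(\ell^2\delta)$, and $O(\ell T)$ nonzero points.
\end{lemma}
\begin{proof}
A \emph{slot} is a set of assets. Its table lists $(0,0)$ and the individual assets. Hash the kernels of all classes $t<T$ uniformly into $T^2$ slots. They contain fewer than $T$ members of $A$, which fall into distinct slots with probability at least $1/2$. These tables are not merged.

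For each class $t\ge T$, hash its kernel into $t$ buckets. W.h.p.\ every bucket has at most $\kappa$ members of $A$, where $\kappa=\Theta(\ell)$ is a power of two. Hash each bucket into $\kappa^2$ slots, and do so $\kappa$ times independently. W.h.p.\ each bucket has a repetition that separates its members of $A$.

Merge the slots of every repetition in a binary tree. Then take, for each bucket, the union of the resulting $\kappa$ tables. Finally merge the $t$ bucket tables in pairs until $T$ remain. Each level of merges within a class is one application of Lemma~\ref{lem:merge}, with fresh randomness. For levels inside the buckets, $I$ consists of the pairs from one separating repetition per bucket.

Initially there are $t\kappa^3$ tables and $R=2V/t$. Each level doubles $R$ and halves the number of tables. Thus $NR=\Ot(V)$ and $N\ge T$ throughout. There are $O(\ell)$ levels in each of $O(\ell)$ classes. Summing the bounds of Lemma~\ref{lem:merge} proves the claim.
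\end{proof}

\subsection{Selecting from Few Tables}
The last stage avoids computing any full convolution. If the optimum is unique, every part of it is the lightest way to obtain its own value from its own tables. Most entries occur in few such parts, so the search starting from them is short. The remaining entries are few enough for dynamic programming.

\begin{lemma}\label{lem:select}
Let $G_1,\dots,G_K$ be tables, each with distinct values in $\{0,\dots,L\}$ and integer weights, where $K$, $L$ and the weights have $O(\ell)$ bits. Among tuples of one entry per table with weight at most $C$ and value at most $L$, one of maximum value, if any exists, can be found w.h.p.\ in time $\Ot(K^{24/11}L^{16/11})$.
\end{lemma}
\begin{proof}
Put $\xi=(L/K^4)^{1/22}$, so that $\sqrt L=K^2\xi^{11}$ and the claimed time is $\Ot(K^2L^{3/2}/\xi)$. If every table has at most $M$ entries, the usual dynamic program over values takes time $\Ot(KL\sqrt M)$ when each minimum is computed by (P1). This settles the case $\xi<1$. Assume $\xi\ge1$ and set
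\[
D=K\xi^4,\qquad B=\sqrt L/\xi^2,\qquad d=K\xi^3,\qquad H=BD=\sqrt{KLD}=K\xi^2\sqrt L.
\]

\emph{Step 0: uniqueness.} Multiply every weight by $KJ+1$, add an independent uniform number from $\{1,\dots,J\}$, and replace $C$ by $(KJ+1)C+KJ$. Feasibility is unchanged. By the isolation lemma~\cite{mvv}, the lightest tuple $x^*$ of optimal value is unique with probability at least $1-K(L+1)/J$. We take $J=2^{\Theta(\ell)}$. By exchange,
\begin{quote}
$(*)$ every subtuple of $x^*$ is strictly lighter than every other subtuple of the same value on the same tables.
\end{quote}

\emph{Step 1: neighbors.} For each ordered pair $a\ne b$, give $(x,y)\in G_a\times G_b$ the lexicographic key $(w(x+y),v(x))$. Sample the entries of $G_a$ at rate $\min\{1,c\ell/\xi^2\}$. For each $s\le2L$, use (P1) to store the least key of a pair of value $s$ with $x$ sampled, or $\infty$ if there is none. This costs $\Ot(K^2L\sqrt{L/\xi^2})$.

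Call $y$ a \emph{neighbor} of $x$ if the key of $(x,y)$ is at most the stored key for its value. By $(*)$, the entries of $x^*$ are all neighbors of each other. Pairs of equal value have distinct $x$. So w.h.p., for every $a,b,s$, the sample hits one of the $\lceil\xi^2\rceil$ best pairs, if that many exist. The entries of one table therefore have $O(KL\xi^2)$ neighbors in total.

Estimate each entry's number of neighbors by (P3) with $q=O(\sqrt{KL/D})$. \emph{Flag} entries so that flagged ones have at least $D$ neighbors and unflagged ones have at most $2D$. This costs $\Ot(KL^{3/2}/\xi^2)$. Each table has $O(KL\xi^2/D)=O(L/\xi^2)$ flagged entries.

\emph{Step 2: explorations.} Fix $a$ and order the other tables as layers $1,\dots,K-1$. A \emph{root} is an unflagged entry $x\in G_a$. Its \emph{exploration} lists its neighbors by (P2) and starts from the single state $x$. At layer $j$ it proceeds as follows.
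\begin{enumerate}
\item Add each neighbor of $x$ in that layer to each current state. For each value $s\le L$, call the lightest sum the \emph{candidate}.
\item Keep a candidate $z$ as a new state if its key $(w(z),v(x))$ is at most a stored threshold $\tau_j(s)$.
\item \emph{Abort} if more than $B$ states are kept.
\end{enumerate}
The result is either ``abort'' or the best feasible value after the last layer, if there is one. Listing costs $\Ot(\sqrt{KLD})$ and the layers cost $\Ot(BD)$, so an exploration takes time $\Ot(H)$.

An exploration can also run in superposition within this time. Sort the neighbors by layer and process them one at a time. Apply the threshold to each new sum at once, remove duplicates with a sorting network on $O(B)$ records, and abort on overflow. This gives the same states using $O(D)$ networks and read-only QRAM.

\emph{Step 3: thresholds.} Compute $\tau_1,\tau_2,\dots$ in order. For layer $j$, draw a fresh sample of roots at rate $\min\{1,c\ell/d\}$ and explore each of them up to its candidates at layer $j$. Let $\tau_j(s)$ be the least key of such a candidate of value $s$, or $\infty$ if there is none. Over all $a$ and $j$, this costs $\Ot(K^2(L/d)H)=\Ot(K^2L^{3/2}/\xi)$.

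Given the earlier thresholds, the layer-$j$ candidates of all roots that have not aborted are fixed before the sample is drawn. Each root has at most one candidate per value, and different roots give different keys. So w.h.p.\ at most $\lceil d\rceil$ roots keep a state of any given value. Hence $O(dL/B)$ roots abort at layer $j$. The number of roots in $G_a$ that ever abort is
\[
O(KdL/B)=O(K^2\xi^5\sqrt L)=O(L/\xi^6).
\]

\emph{Step 4: two searches.} First, use (P1) in each table to find the best result of a root that does not abort. Rerun the winning exploration to recover its tuple. This costs $\Ot(K\sqrt L\,H)=\Ot(K^2\xi^2L)$, which is within the bound because $\xi^3\le\sqrt L$.

Second, list all aborting roots by (P2), at cost
\[
\Ot\bigl(K\sqrt{L\cdot L/\xi^6}\;H\bigr)=\Ot(K^2L^{3/2}/\xi).
\]
Restrict every table to its $O(L/\xi^2)$ flagged or aborting entries, and run the dynamic program in time $\Ot(KL^{3/2}/\xi)$. Return the better of the two answers.

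If every entry of $x^*$ is flagged or aborts, the second search finds an optimum. Otherwise some entry of $x^*$ is a root that does not abort. All other entries of $x^*$ are its neighbors. Every finite threshold is the key of an actual subtuple on the same tables. By $(*)$ and induction on the layer, the corresponding subtuple of $x^*$ is a candidate and is kept. So the first search finds an optimum.
\end{proof}

\section{Evaluation}\label{sec:evaluation}
The evaluation is analytical. We bound the approximation ratio and the cost, and then show that the query count cannot be improved.

\subsection{Performance Guarantee}
\begin{theorem}\label{thm:main}
For every instance and every $\eps\in(0,1)$, a quantum algorithm finds, w.h.p., a portfolio $A$ with $w(A)\le C$ and a number $\hat v$ with $(1-\eps)\OPT\le\hat v\le v(A)$. It makes $\Ot(\min\{n,\sqrt{n/\eps}\})$ queries and runs in time
\begin{equation}
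\Ot\Bigl(\sqrt{n/\eps}+(1/\eps)^{3/2-1/790}\Bigr).
\end{equation}
The portfolio is given as a list of $\Ot(1/\eps)$ assets and a threshold rule for the small assets. Membership of any asset can be decided with one query.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} $O(\ell)$ times for each $V$. In its fourth line, measure values in units of $\delta/T$, discard points of value above $V$, and keep the lightest point for each rounded value. Lemma~\ref{lem:select} then applies with $K=\Ot(T^2)$ and $L=TW$. Return the trial whose rounded total $\hat v$, in the original units, is largest. The default is the empty portfolio.

The tables use disjoint assets, and no point overstates its value or understates its weight. So w.h.p.\ every answer is feasible and has $\hat v\le v(A)$, whether or not $V$ is correct.

Suppose $\OPT>0$ and $V$ is correct. Split an optimal portfolio into its classes and its small assets. Lemma~\ref{lem:kernel} loses at most $\delta$ over all classes, and Lemma~\ref{lem:small} loses $O(\ell\delta)$. With probability at least $1/3$, Lemma~\ref{lem:tables} loses $O(\ell^2\delta)$. Rounding the $O(\ell T)$ nonzero points loses $O(\ell\delta)$. No step adds weight. The resulting tuple is feasible, so its value is at most $\OPT\le V$, and Lemma~\ref{lem:select} finds one at least as good. The total loss is $O(\ell^2V/W)\le\eps\,\OPT$ by the choice of $W$. W.h.p.\ some trial succeeds.

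Only compression and the final threshold search query the input. Up to logarithmic factors, the total time is
\[
\sqrt{nW}+W^{3/2}T^{-1/6}+T^{64/11}W^{16/11}.
\]
For $T=\Theta(W^{3/395})$, the last two terms are both $\Theta(W^{3/2-1/790})$. If the input was padded, it was read with $n$ queries and the first term is $W$.
\end{proof}

If an explicit list is wanted, (P2) produces all $s\ge1$ holdings in additional time $\Ot(\sqrt{ns})$. Table~\ref{tab:compare} compares the theorem with earlier results.

\begin{table}[ht]
\centering\small
\caption{Approximation ratios and running times. Lower-order factors are omitted.}\label{tab:compare}
\begin{tabular}{lll}
\hline
\textbf{Method}&\textbf{Ratio}&\textbf{Time}\\\hline
QWM-QAOA~\cite{huot}&$0.95$--$1$, observed, $n\le8$&no bound given\\
Classical~\cite{clmz,mao}&$1-\eps$&$n+\eps^{-2}$\\
Classical, via convolution~\cite{transfer}&$1-\eps$&$n+\eps^{-1.961}$\\
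Quantum, suggested by~\cite{transfer,dh}&$1-\eps$&$n+\eps^{-1.5}$\\
Theorem~\ref{thm:main}&$1-\eps$&$\sqrt{n/\eps}+\eps^{-1.4988}$\\\hline
\end{tabular}
\end{table}

\subsection{Optimality}
The lower bound holds even if only one bit of the portfolio is requested. It embeds a counting problem of the kind studied in~\cite{nw}.

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $0<\eps\le1/8$. Suppose an algorithm outputs a decision to include or exclude asset $1$ that, with probability at least $2/3$, agrees with some feasible portfolio of value at least $(1-\eps)\OPT$. If it is quantum, it needs $\Omega(\min\{n,\sqrt{n/\eps}\})$ queries. If it is classical, it needs $\Omega(n)$.
\end{theorem}
\begin{proof}
Let $k=\min\{\lfloor1/(4\eps)\rfloor,\lfloor(n-2)/2\rfloor\}$ and $C=k+1$. Asset $1$ has value $2k+1$ and weight $k+1$. Every other asset has weight $1$ and value $0$ or $2$, and either $k$ or $k+1$ of them have value $2$.

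In the first case $\OPT=2k+1$, and portfolios without asset $1$ have value at most $2k$. In the second case $\OPT=2k+2$, and the only feasible portfolio with asset $1$ has value $2k+1$. Since $\eps(2k+2)<1$, the decision distinguishes the two cases.

Relate two inputs from different cases if they differ in one asset. An input of the first case has $n-1-k$ related inputs, and one of the second has $k+1$. For a given input and position, at most one related input differs there. The adversary theorem~\cite{ambainis} gives $\Omega(\sqrt{(n-1-k)(k+1)})$ quantum queries, which is the stated bound. For the classical bound, take $k=0$. The decision then computes the OR of $n-1$ bits.
\end{proof}

For $n\ge\eps^{-2}$ the first term in Theorem~\ref{thm:main} dominates. In that range the quantum time complexity is $\sqrt{n/\eps}$ up to logarithmic factors.

\section{Discussion and Limitation}\label{sec:discussion}
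With $\eps=0.05$, Theorem~\ref{thm:main} guarantees on every instance the ratio $0.95$ observed in~\cite{huot}, in time $\Ot(\sqrt n)$. The theorem does not speed up quantum convolution itself. Lemma~\ref{lem:select} gains by computing one optimum without producing the $L$ outputs of a convolution.

\textbf{Hardware and Data Access:} The algorithm assumes fault tolerance, QRAM and coherent access to the assets. Loading classical data costs linear time once. The improvement in $1/\eps$ remains when that cost is counted. We report no experiments and make no claim about present devices.

\textbf{Size of the Gain:} The saving $1/790$ is of theoretical interest only, and we have not optimized it. For $n$ well below $\eps^{-2}$, a gap remains between the running time and the query lower bound.

\textbf{Financial Model:} As in the knapsack formulation of~\cite{huot}, risk is additive. Covariances and transaction costs are not modeled. Feasibility holds with high probability and can be confirmed with certainty by one pass over the data.

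\section{Conclusion}\label{sec:conclusion}
We gave a quantum approximation scheme for knapsack-based portfolio optimization with arbitrary weights and any number of assets. Its query complexity is optimal up to logarithmic factors for $\eps\le1/8$, as is its running time for large asset universes. Its exponent in $1/\eps$ is strictly below the value $3/2$ obtained from quantum convolution. Determining the best possible exponent remains open.

\end{document}
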